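\documentclass[a4paper,11pt]{article}
\usepackage{parskip,a4wide,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\CBB}{CBB}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}

\title{The smoothing problem for sectional curvature bounds\\ of low regularity Riemannian metrics}
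\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic question about a singular metric with a curvature bound is whether it is a limit of smooth metrics with a comparable bound. We show that for upper bounds this fails even for metrics that are Lipschitz or nearly so. Our main result gives, in every dimension $n\geq5$, $\CAT(0)$ Riemannian metrics on $\R^n$ which lie in $W^{1,q}_\loc$ for all $q<\infty$ and have nonpositive distributional sectional curvature, but which near no point are Gromov--Hausdorff limits of smooth $\CAT(K)$ balls, for any $K$. For any fixed $K$ there is a piecewise smooth Lipschitz example. The obstruction comes from a Bochner formula for harmonic maps. Lower bounds behave in the opposite way: on a closed manifold, a metric of class $H^1\cap C^{0,\alpha}$ with $\alpha$ close to $1$ can be smoothed with arbitrarily small loss in its distributional lower bound.
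\end{abstract}
\tableofcontents

\section{Introduction}

For a Riemannian metric of regularity below $C^2$, a sectional curvature bound can be understood in three ways. One may ask for triangle comparison in the sense of Alexandrov \cite{AKP,BH}, for an inequality on the distributional curvature tensor, or for an approximation by smooth metrics which almost obey the bound. The third notion is the one that allows theorems of smooth geometry to be transferred by passing to the limit. The \emph{smoothing problem} asks whether it follows from the other two.

For surfaces the answer is positive, see \cite{CHRT} for upper bounds. In higher dimensions there are topological obstructions. Spaces of directions of noncollapsed limits of smooth manifolds are spheres, by Kapovitch \cite{Ka} for lower bounds and by Lytchak--Nagano \cite{LN} for upper bounds (with injectivity radius bounded below). There are also closed locally $\CAT(0)$ manifolds which, for global reasons, carry no smooth metric of nonpositive curvature \cite{DJ,DJL,St}. None of these obstructions applies to a small ball of a continuous Riemannian metric, where the topology is trivial and every tangent cone is Euclidean.

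Er\"os, Kunzinger, Ohanyan and Vardabasso \cite{EKOV} introduced distributional sectional curvature bounds for metrics in the Geroch--Traschen class $H^1_\loc\cap C^0$, and derived Alexandrov bounds from them by smoothing. They showed that mollification changes either bound by an arbitrarily small amount if the metric is $C^1$, and by a bounded amount if it is Lipschitz. For lower bounds, distributional and synthetic conditions have also been related through the theory of RCD spaces \cite{MR,OA}, which does not produce smooth approximations. Two questions thus arise from \cite{EKOV}: can the loss for Lipschitz metrics be avoided by a better smoothing procedure, and does any bound survive smoothing below Lipschitz regularity?

Our main result is that for upper bounds both answers are negative in every dimension $n\geq5$, whatever procedure is used. Given $K\in\R$, every smooth metric with $\sec<k$ has arbitrarily small Lipschitz perturbations which have curvature at most $k$, both synthetically and distributionally, and which are not limits of smooth metrics with $\sec\leq K$ (Theorem \ref{thm:lip}). If $k\leq0$, and Lipschitz is weakened to $W^{1,q}_\loc$ for all finite $q$, this can be achieved near all points and for all $K$ at once (Theorem \ref{thm:main}). Both statements exclude Gromov--Hausdorff approximation as well as convergence of tensors. In particular, on a closed manifold the smooth metrics are nowhere dense among the continuous locally $\CAT(-1)$ metrics.

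The examples are built by gluing two smooth metrics along a hypersurface. Kosovskii \cite{Ko} determined when such a gluing has an upper Alexandrov bound, and Wang--Zhu \cite{WZ} recently gave sufficient conditions for smoothing it. The reason behind our obstruction is as follows. Triangle comparison tests the Gauss equation on one tangent plane at a time, whereas a smoothing has to pass from one second fundamental form to the other while respecting the Gauss equation on all planes simultaneously. We exhibit two forms on $\R^4$ for which four planes make this impossible. To turn this into a statement about arbitrary approximations, we replace the hypersurface by a harmonic map and use a Bochner formula which involves only the chosen planes. Formulas of this kind are familiar from geometric superrigidity \cite{JY,MSY}.

We then show that, at the same regularity, lower bounds can always be smoothed. On a closed $n$-manifold, a metric in $H^1\cap C^{0,\alpha}$ with distributional curvature at least $k$ is a uniform limit of smooth metrics with $\sec\geq k-o(1)$, as soon as $\alpha$ exceeds a constant $\alpha_n<1$ (Theorem \ref{thm:lower}). The Ricci flow does not preserve nonnegative sectional curvature in general \cite{BW}, and our smoothing is a convex combination of two of its time slices.

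Section \ref{sec:prelim} fixes the notion of smoothability and proves the gluing result that we need. Section \ref{sec:upper} contains the obstruction and the examples, and Section \ref{sec:lower} treats lower bounds. The cases which remain open are listed in Section \ref{sec:outlook}.

\section{Preliminary notions and results}\label{sec:prelim}

\subsection{Curvature of low regularity metrics}

We choose the sign of the curvature tensor so that $\Rm(X,Y):=\Rm(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. For a symmetric bilinear form $B$ with values in a Euclidean space, a symmetric $2$-tensor $h$ on an open subset of $\R^m$, and constant vectors $X,Y$, put
\begin{align*}
[B](X,Y)&:=\langle B(X,X),B(Y,Y)\rangle-|B(X,Y)|^2,\\
Lh(X,Y)&:=\partial_X\partial_Yh(X,Y)-\tfrac12\partial_X^2h(Y,Y)-\tfrac12\partial_Y^2h(X,X).
\end{align*}
If $u$ is a smooth map from this set to a Riemannian manifold $(N,g_N)$ and $B(X,Y)=\nabla_X\partial_Yu$, then differentiating twice and commuting covariant derivatives gives the Gauss formula
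\begin{equation}\label{eq:gauss}
L(u^*g_N)(X,Y)=\Rm^N(\partial_Xu,\partial_Yu)+[B](X,Y).
\end{equation}
For a chart of $(M,g)$ with Christoffel symbols $\Gamma$ this reads
\begin{equation}\label{eq:coord}
\Rm(X,Y)=Lg(X,Y)-[\Gamma](X,Y).
\end{equation}
The right-hand side makes sense as a distribution for $g\in H^1_\loc\cap C^0$. Following \cite{EKOV}, we say that $\sec\leq k$ (resp.\ $\geq k$) \emph{distributionally} if $\Rm(X,Y)\leq k|X\wedge Y|^2$ (resp.\ $\geq$) in $\mathcal D'$ for all smooth vector fields $X,Y$. By \eqref{eq:coord}, these conditions pass to limits in $H^1_\loc\cap C^0_\loc$.

\subsection{Smoothability}

We write $\varpi^K$ for the diameter of the model plane of curvature $K$, and use \cite{AKP,BH} for standard facts on $\CAT(K)$ spaces.

\begin{Definition}[Smoothability]
Let $g$ be a continuous Riemannian metric on $M$, let $K\in\R$ and $0<r<\varpi^K/2$. We call $g$ \emph{$(K,r)$-smoothable at $p$} if the closed ball $\bar B_r(p)$ is a pointed Gromov--Hausdorff limit of compact balls $\bar B_r(q_j)$ in smooth Riemannian manifolds $N_j$ without boundary, each of these balls being $\CAT(K)$. The dimensions of the $N_j$ are arbitrary. If this holds for some $r$, we call $g$ \emph{$K$-smoothable at $p$}.
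\end{Definition}

\begin{Remark}[Basic properties]\label{rk:basic}\leavevmode
\begin{enumerate}
\item[(i)] If smooth metrics with $\sec\leq K$ converge uniformly to $g$ near $p$, then their closed balls of some fixed radius about $p$ are compact and $\CAT(K)$, so $g$ is $K$-smoothable at $p$. This is shown in \cite[Sec.\ 3.2]{EKOV}, where only uniform convergence and the curvature bound are used. Gromov--Hausdorff limits of complete manifolds with $\sec\leq K$ and injectivity radius bounded below are covered as well.
\item[(ii)] Smaller balls are convex. Hence $(K,r)$-smoothability at $p$ implies $(K',r')$-smoothability at $p'$ if $K'\geq K$, $r'<\varpi^{K'}/2$ and $r'+d(p,p')<r$.
\item[(iii)] For fixed $K,r,p$, a diagonal argument shows that $(K,r)$-smoothability at $p$ is preserved under uniform convergence of complete metrics.
\end{enumerate}
\end{Remark}

\subsection{Creased metrics}

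\begin{Definition}[Creased metrics]
A metric $g$ is \emph{creased} along $\Sigma=\{y=0\}$ in a chart $(x^1,\dots,x^{n-1},y)$ if
\[
g=\bar g+|y|\,h,
\]
where $h$ is a smooth positive semidefinite $2$-tensor and $g_\pm:=\bar g\pm yh$ are smooth metrics.
\end{Definition}

For $\mu\in[-1,1]$ let $g^\mu:=\bar g+\mu yh$. These metrics agree on $\Sigma$, so they have the same induced metric $\gamma$ and the same unit normal $\nu$ pointing into $\{y>0\}$. Their second fundamental forms are
\[
A^\mu(X,Y):=\langle\nabla^\mu_X\nu,Y\rangle=A^0(X,Y)+\tfrac{\mu}{2}|dy|\,h(X,Y),
\]
and we put $A_\pm:=A^{\pm1}$. The synthetic assertion of the next result is a case of Kosovskii's gluing theorem \cite{Ko}. Since our examples depend on it, we include a proof.

\begin{Proposition}[Gluing]\label{prop:glue}
Let $g$ be creased, and suppose that $g_+$, $g_-$ and $\gamma$ have $\sec\leq k$. Then $g$ has $\sec\leq k$ distributionally and is locally $\CAT(k)$.
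\end{Proposition}

\begin{proof}
Put $W=dy(X)Y-dy(Y)X$. For a function $f(y)$, the terms of $L(fh)(X,Y)$ which contain $f''$ add up to $-\frac12f''h(W,W)$. Taking $f=|y|$, we see that the singular part of $\Rm(X,Y)$ is nonpositive. This proves the first claim.

\emph{Step 1: a rough smoothing.} We work near a point $p\in\Sigma$. Let
\[
f_\eps=\eps\log\cosh(y/\eps),\qquad \mu_\eps=f_\eps'=\tanh(y/\eps),\qquad g_\eps=\bar g+f_\eps h.
\]
Since $f_\eps''=(1-\mu_\eps^2)/\eps$, a comparison of $2$-jets gives
\begin{equation}\label{eq:jets}
\Rm_\eps(X,Y)=\Rm^{\mu}(X,Y)\big|_{\mu=\mu_\eps}-\frac{1-\mu_\eps^2}{2\eps}\,h(W,W)+O(|y|).
\end{equation}
On $\Sigma$ we have $\Gamma^\mu=\Gamma^0+\mu D$, where $D(X,X)=-\frac12h(X,X)\nabla y$ if $dy(X)=0$. By \eqref{eq:coord},
\[
\Rm^\mu=\tfrac{1+\mu}2\Rm_++\tfrac{1-\mu}2\Rm_-+(1-\mu^2)[D]\qquad\text{on }\Sigma.
\]
Every plane $\sigma$ has an orthonormal basis $X,Y$ with $dy(X)=0$. Using this basis we obtain, uniformly as $\eps\to0$,
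\begin{equation}\label{eq:rough}
\sec_\eps(\sigma)\leq k+o(1)+(1-\mu_\eps^2)\,h(X,X)\Big(C-\frac{|dy|_\sigma|^2}{2\eps}\Big).
\end{equation}
Here the two preceding formulas are used for $|y|\leq\sqrt\eps$. Elsewhere $1-\mu_\eps^2$ is exponentially small and $g_\eps$ is $C^2$-close to $g_\pm$.

In particular $\sec_\eps\leq K$ for some $K\geq k$. By Remark \ref{rk:basic}(i), the $g_\eps$-balls of a fixed radius $r<\varpi^K/4$ about $p$ are $\CAT(K)$.

\emph{Step 2: the index form.} Let $\sn_k$ solve $\sn_k''+k\sn_k=0$ with $\sn_k(0)=0$, $\sn_k'(0)=1$, and put $\ct_k=\sn_k'/\sn_k$. Let $c_\eps$ be unit speed $g_\eps$-geodesics in these balls whose lengths tend to $\ell>0$. Let $J_\eps$ be normal Jacobi fields along them which vanish at the initial point and have length one at the endpoint. We claim that
\begin{equation}\label{eq:index}
\liminf_{\eps\to0}\int\big(|\nabla_tJ_\eps|^2-\Rm_\eps(\dot c_\eps,J_\eps)\big)\,dt\geq\ct_k(\ell).
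\end{equation}
We may assume that the integrals converge to a finite limit and, after an affine reparametrization, that all curves are defined on $[0,\ell]$. By Rauch comparison $|J_\eps|\leq1$, so $J_\eps$ is bounded in $H^1$. The Christoffel symbols of $g_\eps$ are uniformly bounded. Along a subsequence, therefore, $c_\eps\to c\in C^{1,1}$ in $C^1$, $J_\eps\to J$ uniformly, and
\[
\nabla_tJ_\eps\rightharpoonup J^\sharp,\qquad \mu_\eps\circ c_\eps\rightharpoonup\mu\qquad\text{weakly in }L^2.
\]
In the limit $(|J|^2)'=2\langle J^\sharp,J\rangle$, so $|J^\sharp|^2\geq(|J|')^2$. Let
\[
Z=\{t: y(c(t))=0,\ dy(J(t))=0\}.
\]
For $t\notin Z$, \eqref{eq:rough} yields $\limsup\Rm_\eps(\dot c_\eps,J_\eps)\leq k|J|^2$.

Almost everywhere on $Z$, the vector $\dot c$ is tangent to $\Sigma$, the derivatives of $dy(\dot c)$ and $dy(J)$ vanish, and
\[
\ddot c+\Gamma^{\mu(t)}(\dot c,\dot c)=0,\qquad J^\sharp=\dot J+\Gamma^{\mu(t)}(\dot c,J).
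\]
Taking normal components gives $A^\mu(\dot c,\dot c)=0$ and $\langle J^\sharp,\nu\rangle=-A^\mu(\dot c,J)$. Since $J\perp\nu$,
\begin{equation}\label{eq:onZ}
|J^\sharp|^2\geq(|J|')^2+A^\mu(\dot c,J)^2\qquad\text{a.e.\ on }Z.
\end{equation}
By \eqref{eq:jets} and the Gauss equation, $\Rm_\eps(\dot c_\eps,J_\eps)\leq k|J|^2-[A^{\mu_\eps}](\dot c,J)+o(1)$ on $Z$. The function $\mu\mapsto[A^\mu](\dot c,J)$ is convex because $h\geq0$. Hence
\[
\limsup\int_Z\Rm_\eps(\dot c_\eps,J_\eps)\leq\int_Z\big(k|J|^2-[A^\mu](\dot c,J)\big)=\int_Z\big(k|J|^2+A^\mu(\dot c,J)^2\big).
\]
The last term is cancelled by \eqref{eq:onZ}. By Fatou's lemma off $Z$ and weak lower semicontinuity, the left-hand side of \eqref{eq:index} is at least $\int_0^\ell((|J|')^2-k|J|^2)\geq\ct_k(\ell)$.

\emph{Step 3: comparison.} The integral in \eqref{eq:index} is the Hessian of the distance from the initial point. Consequently, along unit speed $g_\eps$-geodesics which stay a fixed distance away from a point $q$, the function $F=\int_0^{d_\eps(q,\cdot)}\sn_k$ satisfies $F''+kF\geq1-o(1)$. Geodesics of the limit ball are unique, so they are limits of $g_\eps$-geodesics, and $F''+kF\geq1$ holds along them (trivially so if they pass through $q$). This is the function comparison characterizing $\CAT(k)$, see \cite[Ch.\ 9]{AKP}.
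\end{proof}

\section{Upper bounds do not imply smoothability}\label{sec:upper}

The goal of this section is to prove the following two theorems.

\begin{Theorem}[Unavoidable loss in $C^{0,1}_\loc$]\label{thm:lip}
Let $(M,g_0)$ be a smooth Riemannian manifold of dimension $n\geq5$ with $\sec<k$. Let $U$ be a neighborhood of $p\in M$, let $K\in\R$ and $q<\infty$. Then there are metrics $g$, equal to $g_0$ outside a compact subset of $U$ and arbitrarily close to $g_0$ in $C^0\cap W^{1,q}$, such that:
\begin{enumerate}
\item[(i)] $g$ is creased near a compact $(n-1)$-disc, and smooth with $\sec<k$ away from this disc;
\item[(ii)] $g$ is locally $\CAT(k)$ and has $\sec\leq k$ distributionally;
\item[(iii)] $g$ is not $K$-smoothable at $p$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Nowhere smoothable metrics]\label{thm:main}
Let $(M,g_0)$ be a complete connected smooth Riemannian manifold of dimension $n\geq5$ with $\sec<k\leq0$. Then there are metrics $g\in\bigcap_{q<\infty}W^{1,q}_\loc$, arbitrarily uniformly close to $g_0$, which are locally $\CAT(k)$, have $\sec\leq k$ distributionally, and are not $K$-smoothable at any point for any $K\in\R$.
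\end{Theorem}

For hyperbolic space and $k=0$ this gives the metrics on $\R^n$ mentioned in the abstract.

\begin{Remark}[Sharpness]
By \cite[Sec.\ 2.3]{EKOV} and Remark \ref{rk:basic}(i), a metric with $\sec\leq k$ distributionally is $K$-smoothable at each point for every $K>k$ if it is $C^1$, and for some $K$ if it is locally Lipschitz. So for $K>k$ no metric with properties (ii) and (iii) of Theorem \ref{thm:lip} is $C^1$, and no metric as in Theorem \ref{thm:main} is Lipschitz on any nonempty open set.
\end{Remark}

\begin{Corollary}
Let $M$ be closed, $n\geq5$ and $k<0$. In the space of continuous locally $\CAT(k)$ Riemannian metrics on $M$, with the uniform topology, the smooth metrics are nowhere dense.
\end{Corollary}

\begin{proof}
An open set which contains a smooth metric contains, by rescaling, one with $\sec<k$. By Theorem \ref{thm:lip} with $K=k$ and Remark \ref{rk:basic}(i), it contains a metric outside the closure of the smooth ones.
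\end{proof}

\subsection{An obstruction from harmonic maps}

\begin{Proposition}[A necessary condition for smoothability]\label{prop:obstr}
Let $g$ be creased and $0$-smoothable at $p\in\Sigma$, and suppose that $\tr A_+=-\tr A_->0$ at $p$. Let $T_pΣ=E\oplus F$ be an orthogonal splitting, with orthonormal bases $(e_i)$ of $E$ and $(e_l)$ of $F$. Then there is a symmetric form $\beta$ on $T_p\Sigma$ with
\[
A_-\leq\beta\leq A_+,\qquad \tr\beta=0,\qquad \sum_{i,l}\sec_\gamma(e_i,e_l)\leq-(\tr_E\beta)^2.
\]
\end{Proposition}

\begin{proof}
Let $Y_j=\bar B_R(q_j)\subseteq N_j$ be $\CAT(0)$ balls converging to $Y=\bar B_R(p)$, which is then $\CAT(0)$ too. We realize this as Hausdorff convergence in a compact metric space. Put $m=n-1$. Choose normal coordinates $x$ for $(\Sigma,\gamma)$ at $p$ adapted to the given bases, and extend them to a chart $(x,y)$. Let $\iota$ be the inclusion of the disc $D=\{|x|\leq a\}\subseteq\Sigma$ into $Y$, where the small radius $a$ is fixed in Step 1. We write $\mathcal E(u)=\int_D|du|^2\,d\mathrm{vol}_\gamma$.

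\emph{Step 1: $\iota$ is a strict minimizer.} Let $u=\iota+W$ in the chart, with $W\in H^1_0$ and $|W|\leq Ca$, and put $w=y\circ u$. The energy of $u$ for $g$ is its energy for $\bar g$ plus $\int|w|\tr_\gamma u^*h$. The first variation of the $\bar g$-energy at $\iota$ is $2\int\tr A^0\,\langle\nu,W\rangle$. It is bounded by $Ca\int|w|$, because $\tr A^0(p)=0$. Moreover $\tr_\gamma u^*h\geq\tr_\gamma h(p)-Ca-C|dW|$. Taylor expansion thus gives
\[
\mathcal E(u)-\mathcal E(\iota)\geq\int_D\Big(c|dW|^2-C|W|^2+\big(\tr_\gamma h(p)-Ca\big)|w|\Big),
\]
with $c,C>0$ independent of $a$. By assumption $\tr_\gamma h(p)>0$. In view of Poincar\'e's inequality, we can fix $a$ so small that $\mathcal E(u)\leq\mathcal E(\iota)$ forces $u=\iota$.

\emph{Step 2: harmonic approximations.} Choose Borel maps $f_j\colon Y\to Y_j$ which move points by at most $\eps_j\to0$. For $x\in D$ let $\eta_x$ be a standard mollifying probability measure of radius $\sqrt{\eps_j}$ about $x$ in the chart of $\Sigma$. Let $v_j(x)\in Y_j$ be the barycenter of $(f_j)_*\eta_x$. Then $v_j\to\iota$ uniformly.

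If $\phi$ is $1$-Lipschitz on $Y_j$, then $\phi\circ f_j$ is within $2\eps_j$ of a $1$-Lipschitz function on $(\Sigma,\gamma)$. Hence $x\mapsto\int\phi\circ f_j\,d\eta_x$ is $(1+C\sqrt{\eps_j})$-Lipschitz. In a complete $\CAT(0)$ space, the barycenter is $1$-Lipschitz for the Wasserstein distance $W_1$ \cite{Stu}. By Kantorovich duality, $v_j$ is $(1+C\sqrt{\eps_j})$-Lipschitz, and so $\limsup\mathcal E(v_j)\leq\mathcal E(\iota)$.

Let $u_j\colon D\to Y_j$ be the energy minimizer with the boundary values of $v_j$. It exists and is locally Lipschitz by \cite{KS}. By convexity it takes values in $\bar B_{a+o(1)}(q_j)$, so in the interior of $D$ it is a smooth harmonic map to $N_j$. The Eells--Sampson formula \cite{ES} gives
\begin{equation}\label{eq:ES}
\tfrac12\Delta_\gamma|du_j|^2\geq|\nabla du_j|^2-C|du_j|^2,
\end{equation}
where $C$ depends only on $\gamma$. Hence $|du_j|$ is locally bounded, uniformly in $j$. Along a subsequence, $u_j\to u$ locally uniformly, and the tensors $\gamma_j:=u_j^*g_{N_j}$ converge weakly$^*$ in $L^\infty_\loc$ to some $\gamma_\infty$. Lower semicontinuity of the energy along lines gives $u^*g\leq\gamma_\infty$, whence
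\[
\mathcal E(u)\leq\int_D\tr_\gamma\gamma_\infty\,d\mathrm{vol}_\gamma\leq\mathcal E(\iota).
\]
The functions $d(u_j,v_j)$ are bounded in $H^1_0$, so $d(u,\iota)\in H^1_0$ and $u-\iota\in H^1_0$. Step 1 now shows that
\begin{equation}\label{eq:limit}
u=\iota\qquad\text{and}\qquad\gamma_\infty=\gamma.
\end{equation}

\emph{Step 3: a Bochner formula for the planes $e_i\wedge e_l$.} Let $\psi\geq0$ be a test function supported in $\{|x|<\rho\}$ with $\int\psi\,dx=1$. From now on all integrals are taken with respect to $dx$, and $o(1)$ refers to letting first $j\to\infty$ and then $\rho\to0$. Let $B(X,Y)=\nabla_X\partial_Yu_j$ as in \eqref{eq:gauss}, and put
\[
\tau_E=\sum_iB(e_i,e_i),\qquad\tau_F=\sum_lB(e_l,e_l).
\]
By \eqref{eq:limit}, $|du_j|^2$ converges weakly to the constant $m$. Testing \eqref{eq:ES} with $\psi$ and using $B=\nabla du_j+O(|x|)$, we get the first of the estimates
\begin{equation}\label{eq:L2}
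\int\psi|B|^2\leq C+o(1),\qquad\int\psi|\tau_E+\tau_F|^2=o(1).
\end{equation}
The second follows from the first, since $u_j$ is harmonic and $\gamma=\delta+O(|x|^2)$. As $N_j$ has nonpositive curvature along $u_j$, summing \eqref{eq:gauss} gives $\sum_{i,l}L\gamma_j(e_i,e_l)\leq\langle\tau_E,\tau_F\rangle$. The operator $L$ is linear, and $L\gamma(e_i,e_l)=\sec_\gamma(e_i,e_l)$ at $p$. Thus \eqref{eq:limit} and \eqref{eq:L2} imply
\begin{equation}\label{eq:bochner}
\sum_{i,l}\sec_\gamma(e_i,e_l)\leq-\int\psi|\tau_E|^2+o(1).
\end{equation}

\emph{Step 4: distance functions detect the normal part of $B$.} Fix a small $r>0$. Let $p_\pm$ be the endpoint of the $g_\pm$-geodesic of length $r$ leaving $p$ in direction $\pm\nu$, and put $\phi_\pm=d(p_\pm,\cdot)^2/2r$. The $g_\pm$-geodesics from $p_\pm$ to points of $\Sigma$ close to $p$ meet $\Sigma$ only at their endpoints. They are local geodesics of the $\CAT(0)$ space $Y$, hence minimizing. So $\phi_\pm\circ\iota$ can be computed with $g_\pm$. It is smooth near $0$, and for unit vectors $X$
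\[
\partial_X^2(\phi_\pm\circ\iota)(0)=\frac1r\pm A_\pm(X,X)+O(r).
\]
Choose $p_{j,\pm}\in Y_j$ converging to $p_\pm$, and put $\phi_{j,\pm}=d(p_{j,\pm},\cdot)^2/2r$. These functions are smooth near the image of $u_j$, with Hessian at least $1/r$. Therefore
\[
\langle\nabla\phi_{j,\pm},B(X,X)\rangle\leq\partial_X^2(\phi_{j,\pm}\circ u_j)-\frac1r\gamma_j(X,X).
\]
By \eqref{eq:limit}, the symmetric forms $\beta_\pm:=\int\psi\,\langle\nabla\phi_{j,\pm},B\rangle$ satisfy
\begin{equation}\label{eq:beta}
\beta_\pm\leq\pm A_\pm+(Cr+o(1))\,\delta.
\end{equation}

We claim that $|\nabla\phi_{j,+}+\nabla\phi_{j,-}|=o(1)$ at $u_j(x)$, uniformly for $|x|\leq\rho$. Extend the geodesic from $p_{j,+}$ to $u_j(x)$ to twice its length, and call the new endpoint $p'$. The extension is minimizing. Since the inverse of the exponential map is $1$-Lipschitz in $Y_j$,
\[
|\nabla\phi_{j,+}+\nabla\phi_{j,-}|=\tfrac1r\big|\exp_{u_j(x)}^{-1}p'-\exp_{u_j(x)}^{-1}p_{j,-}\big|\leq\tfrac1r\,d(p',p_{j,-}).
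\]
Any limit of these geodesics is a shortest path $c\colon[-r,r]\to Y$ with $c(-r)=p_+$ and $c(0)=p$. It suffices to show that $c(r)=p_-$. In the chart, $c(-t)=t\nu+o(t)$ as $t\searrow0$. Continuity of $g$ gives $|c(t)|=t+o(t)$ and $|c(t)-c(-t)|=2t+o(t)$ in the norm $g_p$, so $c(t)=-t\nu+o(t)$. Thus $c$ enters $\{y<0\}$, where it is the $g_-$-geodesic with initial velocity $-\nu$. This proves the claim.

Together with \eqref{eq:L2} and $|\nabla\phi_{j,+}|=1+o(1)$, the claim yields
\[
\beta_++\beta_-=o(1),\qquad\tr\beta_+=o(1),\qquad(\tr_E\beta_+)^2\leq\int\psi|\tau_E|^2+o(1).
\]
Let $\beta$ be a limit point of $\beta_+$ as $j\to\infty$, $\rho\to0$ and $r\to0$, in this order. By \eqref{eq:bochner} and \eqref{eq:beta} it has the required properties.
\end{proof}

\subsection{Examples}

Let $n\geq5$. We split $\R^{n-1}=E\oplus F$ with $E=\operatorname{span}(e_1,e_2)$ and $F=\operatorname{span}(e_3,\dots,e_{n-1})$, and consider the forms
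\[
P=(dx^1)^2+(dx^2)^2-(dx^3)^2-(dx^4)^2,\qquad Q=(dx^1+dx^3)^2+(dx^2+dx^4)^2.
\]
A plane is called \emph{mixed} if it is spanned by some $X\in E$ and $Y\in F$. The form $P+Q$ vanishes on $F$ and $P-Q$ vanishes on $E$, so for such $X,Y$
\begin{equation}\label{eq:mixed}
[P+Q](X,Y)=[P-Q](X,Y)=-(X^1Y^3+X^2Y^4)^2\leq0.
\end{equation}

\begin{Lemma}\label{lem:gap}
Let $g$ be creased, with $A_\pm=\lambda(P\pm Q)$ in an orthonormal basis of $T_p\Sigma$ and $\lambda>0$. If $g$ is $K$-smoothable at $p$ for some $K\geq0$, then
\[
\sum_{i=1}^2\sum_{l=3}^{n-1}\sec_{g_+}(e_i,e_l)+2\lambda^2\leq2(n-3)K.
\]
\end{Lemma}

\begin{proof}
Suppose first that $K=0$. As $\tr A_\pm=\pm4\lambda$, Proposition \ref{prop:obstr} applies. Write $\beta=\lambda(P+C)$, so that $-Q\leq C\leq Q$ and $\tr C=0$. The kernel of $Q$ contains $e_1-e_3$, $e_2-e_4$ and $e_l$ for $l\geq5$, and it is contained in the kernel of $C$. Hence $\tr_EC=\tr_FC=0$ and $\tr_E\beta=2\lambda$. We conclude that $\sum\sec_\gamma(e_i,e_l)\leq-4\lambda^2$. On the other hand, the Gauss equation and \eqref{eq:mixed} give
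\[
\sum\sec_\gamma(e_i,e_l)=\sum\sec_{g_+}(e_i,e_l)-2\lambda^2,
\]
and the claim follows.

If $K>0$, rescale so that $K=1$. The Euclidean cone over a $\CAT(1)$ space is $\CAT(0)$ \cite[II.3.14]{BH}, so the creased metric $dt^2+t^2g$ is $0$-smoothable at $(1,p)$. Its second fundamental forms there are again $\lambda(P\pm Q)$, with $\partial_t$ as an additional basis vector of $F$. The planes $e_i\wedge e_l$ have curvature $\sec_{g_+}(e_i,e_l)-1$, and the planes $e_i\wedge\partial_t$ are flat. Now apply the case $K=0$ in dimension $n+1$.
\end{proof}

It remains to insert such a crease, with $\lambda$ large, into a given metric without changing the curvature of the mixed planes at its center. We do so with a conformal factor, which makes room for the crease, and a logarithmic cutoff, which restores the mixed curvatures. The latter is the device used in Gromov's local flexibility lemma, see \cite{BaH}.

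\begin{proof}[Proof of Theorem \ref{thm:lip}]
We may assume $K\geq0$. Take $g_0$-normal coordinates $z=(x,y)$ at $p$, defined near a ball $\{|z|\leq2R\}\subseteq U$. Fix $\lambda>0$ with
\begin{equation}\label{eq:lambda}
\sum_{i,l}\sec_{g_0}(e_i,e_l)+2\lambda^2>2(n-3)K.
\end{equation}
Let $0\leq\chi\leq1$ be smooth, supported in the open unit ball and equal to $1$ near $0$. Let $\zeta$ be smooth, supported in $\{|z|<2R\}$ and equal to $1$ on $\{|z|\leq R\}$. For small $\rho>0$ choose a smooth function $0\leq\omega\leq1$, supported in $\{|z|<\rho^2\}$ and equal to $1$ near $0$, with
\[
|z||\partial\omega|+|z|^2|\partial^2\omega|\leq\rho^2.
\]
A slowly varying function of $\log|z|$ will do. With a constant $b>0$ to be fixed below, define
\begin{align*}
\xi&=dv\otimes dv-\frac{4b}{\rho}\,|x_F|^2\big((dx^1)^2+(dx^2)^2\big),& v&=\tfrac\lambda2(P+Q)(x,x),\\
\hat g&=g_0+2\lambda\,\chi(z/\rho)\,(yP+|y|Q)+\omega\xi,&\phi&=b\rho\,\zeta\log(|z|^2+\rho^2),
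\end{align*}
where $x_F$ is the $F$-component of $x$, and let $g=e^{2\phi}\hat g$.

This metric is creased. As $\rho\to0$, it converges to $g_0$ uniformly, with bounded first derivatives, and smoothly away from $p$. So it converges in $W^{1,q}$. We shall use the inequality
\begin{equation}\label{eq:conf}
e^{2\phi}\sec_{g_\pm}(\sigma)\leq\sec_{\hat g_\pm}(\sigma)-\tr_\sigma\Hess_{\hat g_\pm}\phi,
\end{equation}
which is an equality where $d\phi=0$, and the Euclidean inequality
\begin{equation}\label{eq:log}
\tr_\sigma\partial^2\log(|z|^2+\rho^2)\geq\frac{4\rho^2}{(|z|^2+\rho^2)^2},
\end{equation}
which holds for all planes $\sigma$, with equality at $z=0$. We check the curvature in three regions, for $\rho$ small.

\emph{The region $|z|\geq\rho$.} Here $\hat g=g_0$. In normal coordinates, passing from the Euclidean metric to $g_0$ changes the left-hand side of \eqref{eq:log} by $O(1)$. On $\{|z|\geq R\}$ we have $\phi=O(\rho)$ in $C^2$. Thus $e^{2\phi}\sec_g\leq\sec_{g_0}+O(\rho)$, and $\sec_g<k$.

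\emph{The region $\rho^2\leq|z|\leq\rho$.} Here $\omega=0$, so $\sec_{\hat g_\pm}\leq C_0/\rho$ with $C_0$ independent of $b$. Since $\hat g_\pm=\delta+O(\rho)$, while $\partial\hat g_\pm$ and $d\phi$ are bounded, \eqref{eq:log} gives $\tr_\sigma\Hess\phi\geq b/\rho-O(1)$. We fix $b=C_0+1$. Then $\sec_{g_\pm}\to-\infty$ uniformly. The same holds for $\sec_\gamma$ by the Gauss equation, since $A_+$ stays bounded.

\emph{The region $|z|\leq\rho^2$.} Let $\pi(\sigma)\in[0,1]$ be the squared Euclidean norm of the projection of the unit bivector of $\sigma$ to $E\wedge F$. It equals $1$ exactly for mixed planes. A direct computation gives
\[
L\xi(\sigma)=\lambda^2[P+Q](\sigma)+\frac{4b}\rho\,\pi(\sigma).
\]
Furthermore $\omega\xi=O(\rho^3)$, $\partial(\omega\xi)=O(\rho)$ and $\partial^2(\omega\xi)=\omega\,\partial^2\xi+O(\rho)$. Let $s_\pm$ denote the sectional curvature at $p$ of $g_0+2\lambda y(P\pm Q)$, which does not depend on $\rho$. From \eqref{eq:coord}, \eqref{eq:conf} and \eqref{eq:log} we obtain
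\begin{equation}\label{eq:core}
e^{2\phi}\sec_{g_\pm}(\sigma)\leq s_\pm(\sigma)+\omega\lambda^2[P+Q](\sigma)-\frac{4b}\rho\big(1-\omega\,\pi(\sigma)\big)+O(\rho).
\end{equation}
At $p$ this is an equality without error term. For planes tangent to $\Sigma$, the Gauss equation gives $s_\pm=\sec_{g_0}-\lambda^2[P\pm Q]$. So by \eqref{eq:mixed},
\begin{equation}\label{eq:restore}
s_\pm(\sigma)+\lambda^2[P+Q](\sigma)=\sec_{g_0}(\sigma)<k\qquad\text{for mixed planes }\sigma\subseteq T_pM.
\end{equation}
Suppose that $\sec_{g_+}$, $\sec_{g_-}$ or $\sec_\gamma$ were at least $k$ on some plane in this region, for a sequence $\rho\to0$. By \eqref{eq:core} and boundedness of $A_+$ we would have $\omega\,\pi(\sigma)\to1$. Hence $\omega\to1$, and the planes subconverge to a mixed plane. For $g_\pm$ this contradicts \eqref{eq:restore}. For $\gamma$ it does so too, because $\sec_\gamma=\sec_{g_+}+[A_+]$ and the limit of $[A_+]$ is nonpositive by \eqref{eq:mixed}.

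This proves (i), and Proposition \ref{prop:glue} on $\{|z|<\rho\}$ gives (ii). At $p$, the second fundamental forms of $g$ in an orthonormal basis are $e^{-\phi(p)}\lambda(P\pm Q)$. By \eqref{eq:core} and \eqref{eq:restore}, the mixed curvatures of $g_+$ at $p$ are $e^{-2\phi(p)}$ times those of $g_0$. Since $\phi(p)\to0$, Lemma \ref{lem:gap} and \eqref{eq:lambda} give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U_1,U_2,\dots$ run through a countable base of nonempty open sets, each occurring infinitely often. Norms refer to $g_0$, and $\delta_1>0$ is arbitrarily small. We construct metrics $g_j$ which are locally $\CAT(k)$, have $\sec\leq k$ distributionally, and are smooth with $\sec<k$ outside a compact nowhere dense set $Z_j$, starting with $Z_0=\emptyset$.

Given $g_{j-1}$ and $\delta_j$, pick $p_j\in U_j\setminus Z_{j-1}$. Theorem \ref{thm:lip}, applied in $M\setminus Z_{j-1}$, provides such a metric $g_j$ which is not $j$-smoothable at $p_j$ and satisfies
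\[
\|g_j-g_{j-1}\|_{C^0}+\|g_j-g_{j-1}\|_{W^{1,j}}\leq\delta_j.
\]
By Remark \ref{rk:basic}(iii), we can choose $\delta_{j+1}\leq\delta_j/2$ such that no metric within uniform distance $2\delta_{j+1}$ of $g_j$ is $(j,1/j)$-smoothable at $p_j$.

The $g_j$ converge to a metric $g$, uniformly and in every $W^{1,q}_\loc$. The distributional bound passes to $g$. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, the lifts of the $g_j$ to the universal cover are $\CAT(k)$. The same is then true of the lift of $g$, so $g$ is locally $\CAT(k)$.

If $g$ were $(K,r)$-smoothable at $p$, we could find $j>\max(K,2/r)$ with $p_j\in B_{r/2}(p)$. By Remark \ref{rk:basic}(ii), $g$ would be $(j,1/j)$-smoothable at $p_j$, contrary to the choice of $\delta_{j+1}$.
\end{proof}

\section{Lower bounds imply smoothability}\label{sec:lower}

We now show that Theorems \ref{thm:lip} and \ref{thm:main} have no counterpart for lower bounds on closed manifolds.

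\begin{Theorem}[Smoothing of lower bounds below Lipschitz regularity]\label{thm:lower}
For every $n\geq2$ there is $\alpha_n<1$ with the following property. Let $M$ be a closed $n$-manifold and $\alpha_0\in(\alpha_n,1]$, and let $g\in H^1\cap C^{0,\alpha_0}$ have $\sec\geq k$ distributionally. Then $g$ is a uniform limit of smooth metrics with $\sec\geq k-o(1)$.
\end{Theorem}

In particular, $(M,d_g)$ is $\CBB(k)$. The theorem covers $W^{1,q}$ metrics for all $q$ that are large in terms of $n$.

Fix $\alpha\in(\alpha_n,\alpha_0)$. For any metric let $G$ be the curvature tensor of constant curvature $1$ built from it, and put $R=\Rm-kG$. We use the Ricci--DeTurck flow $\partial_sg_s=-2\Ric+\mathrm{Lie}_Vg_s$, where $V$ is the trace of the difference between the Levi-Civita connections of $g_s$ and of a smooth background metric. Its scalar heat operator is $\Box=\partial_s-\Delta_{g_s}-V$. We have $\Box\,\Scal\geq0$ and
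\begin{equation}\label{eq:evol}
\partial_s\Rm=\Delta\Rm+\cQ(\Rm)+\mathrm{Lie}_V\Rm-\Ric\cdot\Rm,
\end{equation}
see \cite[Ch.\ 2]{Br}. Here $\Ric$ acts on one slot at a time and, in an orthonormal frame,
\[
\cQ(R)_{1212}=\sum_{p,q}\big(R_{12pq}^2+2R_{1p1q}R_{2p2q}-2R_{1p2q}R_{2p1q}\big).
\]
All charts below come from a fixed finite atlas by uniformly controlled affine changes.

The first lemma gives a rough lower bound along the flow. Controlling the negative part of the curvature with the help of the scalar curvature is a standard idea, cf.\ \cite{BCW}.

\begin{Lemma}\label{lem:flow}
There is a Ricci--DeTurck flow $(g_s)_{0<s\leq s_*}$ such that, in charts,
\begin{equation}\label{eq:holder}
|g_s(z)-g(z_0)|\leq C(|z-z_0|+\sqrt s)^\alpha,\qquad|\partial^mg_s|\leq C_ms^{(\alpha-m)/2}\quad(m\geq1).
\end{equation}
Moreover $U:=\Scal-n(n-1)k+1\geq1$, and
\begin{equation}\label{eq:crude}
\sec_{g_s}-k\geq-Cs^{\alpha/2}U\geq-C's^{\alpha-1}.
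\end{equation}
\end{Lemma}

\begin{proof}
Let $g^i=g\star_M\rho_{1/i}$ be the chartwise mollifications of \cite[Sec.\ 2.3]{EKOV}, formed with a partition of unity $(\xi_a)$. They are bounded in $C^{0,\alpha_0}$ and converge to $g$ in $H^1\cap C^0$. Using a background connection, write $R(g)=\mathcal Lg+\mathcal N(g)$. Here $\mathcal N$ is continuous from $H^1\cap C^0$ to $L^1$, and $\mathcal L$ is a smooth linear operator whose second order part has constant coefficients in every chart. The commutators $[\mathcal L,\xi_a]$ have order one and sum to zero. It follows that $R(g^i)-R(g)\star_M\rho_{1/i}\to0$ in $L^1$. The second tensor is nonnegative on all planes, so $\sec_{g^i}\geq k-e_i$ with smooth $e_i\geq0$ and $\|e_i\|_{L^1}\to0$.

By Simon's theorem \cite{Si}, if $\eta=\eta(n)>0$ is small and the background metric is $(1+\eta)$-close to the $g^i$, their flows exist on a common interval $[0,s_*]$, stay $(1+2\eta)$-close to it, and satisfy $|\partial^mg^i_s|\leq C_ms^{-m/2}$. In a small chart in which the background is almost Euclidean, the equation implies
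\[
|(\partial_s-g^{ab}\partial_a\partial_b)g^i_s|\leq C(n)|\partial g^i_s|^2+C.
\]
For small $\eta$, the function $f=|g^i_s(z)-g^i(z_0)|^2$ therefore satisfies $(\partial_s-g^{ab}\partial_a\partial_b)f\leq C$. The maximum principle gives $f\leq C(|z-z_0|^2+8ns)^{\alpha_0}$. Interpolating between this and Simon's estimates on balls of radius $\sqrt s$ gives \eqref{eq:holder} for $g^i_s$, uniformly in $i$, because $\alpha<\alpha_0$.

Solve $\Box w_i=0$ with $w_i(0)=e_i$. Since $|\Scal|\leq Cs^{\alpha/2-1}$ is integrable in time, $\|w_i(s)\|_{L^1}\leq C\|e_i\|_{L^1}$. By interior estimates, $w_i(s)\to0$ uniformly for each $s>0$. The function $U_i=\Scal-n(n-1)k+n^2w_i+1$ satisfies $\Box U_i\geq0$, and $U_i\geq1+w_i$ by the maximum principle.

Let $\theta(s)=1/i+\Lambda s^{\alpha/2}$. The tensor $R+(w_i+\theta U_i)G$ is positive on all planes at $s=0$. Suppose that it first vanishes on a plane at a time when $\theta\leq1$. A curvature tensor which is nonnegative on all planes is bounded by a multiple of its scalar curvature, so $|\Rm|\leq CU_i$ at that time. Evaluating \eqref{eq:evol} on this plane in an evolving orthonormal frame, we get
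\[
0\geq\cQ(\Rm)_{1212}+\theta'U_i\geq\big(\tfrac\alpha2\Lambda-C\big)s^{\alpha/2-1}U_i.
\]
This is impossible for large $\Lambda$. We fix such a $\Lambda$, shrink $s_*$, and let $i\to\infty$ along a subsequence.
\end{proof}

The bound \eqref{eq:crude} diverges as $s\to0$. We improve it on those planes whose curvature is not large at a somewhat later time. Put $\kappa=3(1-\alpha)$ and, for small $\eps>0$,
\[
t_0=\eps^{2+2\kappa},\qquad t=\eps^2,\qquad T=\eps^{2-2\kappa}.
\]

\begin{Lemma}\label{lem:key}
Suppose that $\kappa$ is sufficiently small in terms of $n$. If $X,Y$ are $g$-orthonormal and $R_T(X,Y)\leq\eps^{-2\kappa}$, then $R_t(X,Y)\geq-o(1)$ as $\eps\to0$, uniformly in $X,Y$.
\end{Lemma}

\begin{proof}
Choose a chart centered at the base point with $g(0)=\delta$, $X=e_1$ and $Y=e_2$. Let $S=R_{1212}$ and $\hat R=\eps R$. We call a quantity \emph{tame} if it is $O(\eps^{-C\kappa})$ and \emph{small} if it is $O(\eps^{c-C\kappa})$, where the exponents $c,C>0$ depend only on $n$. Only finitely many such exponents occur, and we take $\kappa<1$ so small that $c-C\kappa>0$ for all of them.

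By Lemma \ref{lem:flow}, the following hold for $s\in[t_0,T]$ and $|z|\leq4\sqrt T$. The quantities $\eps^{m-1}\partial^mg_s$ ($1\leq m\leq4$) and $\eps^m\partial^m\hat R$ ($m\leq2$) are tame, $g_s-\delta$ is small, and the negative part of $\hat R$ on planes is small.

\emph{Step 1: $\hat R_{1212}$ is small.} Let $\Delta_0$ be the Euclidean Laplacian and $H$ its heat kernel. By \eqref{eq:evol} and \eqref{eq:holder},
\[
|(\partial_s-\Delta_0)S|\leq C(|z|+\sqrt s)^\alpha s^{\alpha/2-2}.
\]
For a fixed cutoff $\zeta$ and $s\in[t_0,t]$, Duhamel's formula gives
\[
\int H_{T-s}(z)\,\zeta(z)\,S(z,s)\,dz=S(0,T)+O(T^{\alpha/2}s^{\alpha/2-1}).
\]
The right-hand side is tame, and so is the negative part of $S$. Hence the mean of $|S(\cdot,s)|$ over $B_{4\sqrt T}$ is tame. On balls of radius $\eps^{1+1/(n+1)}$, both the mean of $|\hat R_{1212}|$ and the oscillation of $\hat R_{1212}$ are thus bounded by $\eps^{1/(n+1)}$ times a tame quantity. So $\hat R_{1212}$ is small on $B_{3\sqrt T}\times[t_0,t]$. From now on $s\in[t_0,t]$.

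\emph{Step 2: the components $R_{12pq}$.} Varying one of $e_1,e_2$ in direction $e_p$ by a suitable small power of $\eps$, and using the lower bound for $\hat R$, we find that $\hat R_{12ip}$ is small for $i\in\{1,2\}$ and all $p$. By interpolation, $\eps\,\partial\hat R_{12ip}$ is small on $B_{2\sqrt T}$. The second Bianchi identity
\[
\nabla_iR_{12pq}=\nabla_pR_{12iq}-\nabla_qR_{12ip}
\]
then shows that $\eps\,\partial_i\hat R_{12pq}$ is small for $i\in\{1,2\}$. Thus $\hat R_{12pq}$ has small oscillation on each square of side $\sqrt T$ parallel to $e_1\wedge e_2$ with center in $B_{\sqrt T}$.

Every second order term in the coordinate expression for $R_{12pq}$ contains $\partial_1$ or $\partial_2$. The mean of $R_{12pq}$ over such a square is therefore $O(s^{(\alpha-1)/2}T^{-1/2})$, up to a tame term. Consequently,
\begin{equation}\label{eq:omega}
\hat R_{12pq}^2\leq C\eps^2s^{\alpha-1}/T+\text{small}\qquad\text{on }B_{\sqrt T}.
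\end{equation}

\emph{Step 3: the reaction term.} For $p,q\geq3$ put $a_{pq}=\hat R_{1p1q}$, $b_{pq}=\hat R_{2p2q}$ and $\Omega_{pq}=\hat R_{12pq}$. By the first Bianchi identity, $\hat R_{1p2q}=c_{pq}+\frac12\Omega_{pq}$ with $c$ symmetric. For $v,w\perp e_1,e_2$, the part of $\hat R(e_1+v,e_2+w)$ which is quadratic in $(v,w)$ has the matrix $\mathsf M$ below, and $\mathsf M'$ is orthogonally conjugate to it:
\[
\mathsf M=\begin{pmatrix}b&d\\ d^\top&a\end{pmatrix},\qquad
\mathsf M'=\begin{pmatrix}a&-d^\top\\-d&b\end{pmatrix},\qquad d=\tfrac32\Omega-c.
\]
The terms of order at most one in $(v,w)$ are small, and those of higher order have tame coefficients. Taking $|(v,w)|$ to be a suitable small power of $\eps$, we see that the negative parts of $\mathsf M$ and $\mathsf M'$ are small. Hence
\[
2\tr(ab)-2|c|^2+\tfrac92|\Omega|^2=\tr(\mathsf M\mathsf M')\geq-\text{small},
\]
and so
\[
\eps^2\cQ(\Rm)_{1212}\geq2\tr(ab)-2|c|^2+\tfrac32|\Omega|^2-\text{small}\geq-3|\Omega|^2-\text{small}.
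\]

\emph{Step 4: the maximum principle.} Write the $1212$-component of \eqref{eq:evol} as an equation for $\Box S$. Apart from $\cQ$, it contains the terms
\[
\Gamma*\partial\Rm_{12ip},\qquad(\partial\Gamma+\partial V+\Ric)*\Rm_{12ip},\qquad\Gamma*\Gamma*\Rm,\qquad k\,\Box G_{1212},
\]
with $i\in\{1,2\}$. By Step 2, each of these becomes small after multiplication by $\eps^2$. Together with \eqref{eq:omega} and Step 3, this gives a small number $\eta>0$ with
\[
\Box S\geq-Cs^{\alpha-1}/T-\eta/t\qquad\text{on }B_{\sqrt T}\times[t_0,t].
\]
On this cylinder $\Box|z|^2$ is bounded. For suitable constants $C_1,C_2$, the function
\[
S+\frac{\eta s}t+C_1\Big(t_0^{\alpha/2}U+\frac{s^\alpha}T+t_0^{\alpha-1}\,\frac{|z|^2+C_2s}T\Big)
\]
is therefore a supersolution of $\Box$, and it is nonnegative on the parabolic boundary by \eqref{eq:crude}. We evaluate it at $(0,t)$, where $U\leq Ct^{\alpha/2-1}$, and obtain
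\[
S(0,t)\geq-\eta-C\big(\eps^{(\kappa-\kappa^2)/3}+\eps^{4\kappa/3}+\eps^{(4\kappa-2\kappa^2)/3}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\alpha_n$ so that Lemma \ref{lem:key} applies whenever $\alpha>\alpha_n$. Let $\tau=\eps^\kappa$ and
\[
\tilde g=(1-\tau)g_t+\tau g_T.
\]
Then $\tilde g\to g$ uniformly as $\eps\to0$. This metric is induced on the diagonal of the product $(M,(1-\tau)g_t)\times(M,\tau g_T)$. The second fundamental form of the diagonal has squared norm at most $C\tau|\Gamma_t-\Gamma_T|^2\leq C\eps^{\kappa/3}$. For $g$-orthonormal $X,Y$, the Gauss equation gives
\[
\Rm_{\tilde g}(X,Y)\geq k+(1-\tau)R_t(X,Y)+\tau R_T(X,Y)-o(1).
\]
By \eqref{eq:crude}, both $R_t(X,Y)$ and $R_T(X,Y)$ are at least $-C\eps^{-2\kappa/3}$. If $R_T(X,Y)>\eps^{-2\kappa}$, then $\tau R_T(X,Y)>\eps^{-\kappa}$, which outweighs the negative part of $R_t(X,Y)$. Otherwise $R_t(X,Y)\geq-o(1)$ by Lemma \ref{lem:key}, and $\tau R_T(X,Y)\geq-C\eps^{\kappa/3}$. In both cases $\sec_{\tilde g}(X,Y)\geq k-o(1)$.
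\end{proof}

\section{Conclusion \& outlook}\label{sec:outlook}

In dimensions $n\geq5$, being a limit of smooth metrics with an upper curvature bound is strictly stronger than satisfying the bound synthetically and distributionally. The two smoothing results of \cite{EKOV}, for $C^1$ and for Lipschitz metrics, are sharp for upper bounds, and neither is sharp for lower bounds.

Two cases are not settled here. Our examples need four directions tangent to the crease, so the smoothing problem for continuous metrics with an upper bound remains open in dimensions three and four. For lower bounds, we do not know whether Theorem \ref{thm:lower} extends to all H\"older exponents or to the whole Geroch--Traschen class. The proof of Lemma \ref{lem:key} loses powers of $T/t_0$, and this is what forces $\alpha$ to be close to $1$.

It would also be desirable to have an intrinsic description of the smoothable $\CAT(k)$ metrics. By Theorem \ref{thm:main}, it cannot be given in terms of tangent cones and local topology alone. Proposition \ref{prop:obstr} provides a further necessary condition.

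\end{document}
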